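\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\p{\mathfrak p}
\def\O{\mathcal O}
\def\B{\mathcal B}
\def\N{\mathcal N}
\def\W{\mathcal W}
\def\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Tri-Hamiltonian flows and maps of polygons\\ for every simple Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mansfield, Mar\'i Beffa and Wang obtained a Hamiltonian pair, the Toda
lattice and its time discretization from polygons in the centro-affine
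plane. We extend all three to every simple Lie group, the exceptional
groups included. The plane is replaced by any nilpotent orbit on which
$(\ad x)^3=0$, such as the minimal orbit. We prove that the invariants of
twisted polygons in such an orbit carry three compatible local Poisson
brackets, and that our construction fails for all other nilpotent orbits.
The brackets generate a hierarchy of local invariant evolutions, whose
Hamiltonians give Liouville integrability for each bracket and each period.
We also construct algebraic invariant maps of polygons that preserve all
three brackets and all the Hamiltonians.
\end{abstract}

\section{Introduction}

A flow of curves that commutes with a Lie group action descends to the
curvatures, and many soliton equations appear in this way. Mansfield,
Mar\'i Beffa and Wang \cite{MMW} developed the corresponding theory for
polygons, building on the moving frames of Fels and Olver \cite{FO}. They
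showed that the Maurer--Cartan matrices of a discrete moving frame generate
the invariants, and they found integrable curvature flows for the
centro-affine plane, the projective line and the $2$-sphere. Their most
complete results concern the centro-affine plane. There they obtained a
Hamiltonian pair, the Toda lattice
\begin{equation}\label{toda}
(p_s)_t=p_s(q_s-q_{s+1}),\qquad (q_s)_t=p_{s-1}-p_s,
\end{equation}
and, from an invariant map of polygons, its discretization
\begin{equation}\label{todamap}
\tilde p_s=p_s\frac{\beta_{s+1}}{\beta_s},\quad
\tilde q_s=q_s+\eps\Big(\frac{p_s}{\beta_s}-\frac{p_{s-1}}{\beta_{s-1}}\Big),\quad
\beta_s=1+\eps q_s-\eps^2\frac{p_{s-1}}{\beta_{s-1}}.
\end{equation}
They left open how Hamiltonian structures and integrable maps arise in
general.

Most later progress concerns $\mathrm{SL}(m)$. Mar\'i Beffa and Wang
\cite{MW} found two brackets for projective polygons. Calini and Mar\'i
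Beffa \cite{CM} proved that they are compatible in every dimension, and
\cite{IM,M2} describe this lattice $W_m$-algebra and its flows by means of
difference operators. For a class of parabolic manifolds of other groups,
\cite{M1} constructs one bracket, and finds a decoupled system of Volterra
equations for special polygons in the Lagrangian Grassmannian. We know of
no earlier construction of compatible brackets, integrable flows and
integrable maps of generic polygons that applies to all simple groups.

In this paper we give one. The punctured centro-affine plane is a double
cover of the nonzero nilpotent orbit of $\mathfrak{sl}(2)$. We replace it
by a nonzero orbit $\O$ in a simple Lie algebra $\g$ on which
$(\ad x)^3=0$. Every $\g$ has such an orbit. With $d=\dim\O$ and
$r=\operatorname{rank}\g$, we prove the following.
\begin{enumerate}
\item The invariants of twisted $N$-gons in $\O$ carry three compatible
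local Poisson brackets. For any other nilpotent orbit and large $N$, the
second bracket violates the Jacobi identity (Theorem \ref{triple}). Two of
the brackets exist on more homogeneous spaces, including the base affine
space of every simple group (Theorem \ref{pair}).
\item There is a commuting tri-Hamiltonian hierarchy of local invariant
evolutions (Theorem \ref{hierarchy}). For the minimal orbit it begins with
\begin{equation}\label{first}
(x_s)_t=\Big[\frac{x_{s+1}}{(x_s,x_{s+1})}+\frac{x_{s-1}}{(x_{s-1},x_s)},\,x_s\Big],
\end{equation}
where $(\,,)$ is the invariant form on $\g$.
\item For every $N\ge1$, each bracket has generic rank $Nd-2r$ on the
$Nd$-dimensional moduli space, and the local Hamiltonians contain $Nd/2+r$
independent functions (Theorem \ref{liouville}). So the hierarchy is
Liouville integrable, and no nonlocal integrals are needed.
\item There is a one-parameter family of algebraic invariant maps that
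preserve the three brackets and these integrals (Theorem \ref{maps}).
\end{enumerate}
For $\mathfrak{sl}(2)$ we recover (\ref{toda}) and (\ref{todamap}). For
$\mathfrak{sp}(2n)$, (\ref{first}) is a flow of generic polygons in
symplectic space. For $E_8$ it is an integrable lattice with $58$ fields.

Several ideas come from earlier work. Hoffmann and Kutz \cite{HK} realized
the Toda hierarchy on plane polygons, and Kutz \cite{K} derived its three
brackets from the canonical bracket of the plane; this is the rank one case
of our triple. Our second bracket is a form of the quasi-Poisson fusion
bracket \cite{AKM,LS}, and is related to the twisted bracket of \cite{STS}
used in \cite{MW,M1}. We do not claim that bracket alone as new. Families
of compatible brackets for loop groups and matrix Lax operators appear in
\cite{ER,HH}. Our Lax matrix $\exp(\lambda x)$ is of spin chain type
\cite{FT}, and such loops relate nilpotent orbits to the affine
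Grassmannian \cite{AH}. The characters of our monodromy define a
multiplicative Hitchin system \cite{HM,EP}, so their independence
(Proposition \ref{submersion}) is a variant of a known fact, which we prove
directly. The use of factorization to discretize a flow follows Suris
\cite{Su}.

Section 2 fixes notation and describes the orbits. Section 3 constructs the
brackets, Section 4 treats the evolutions and their integrability, and
Section 5 treats the maps. We follow the example of symplectic space and
the centro-affine plane throughout.

\section{Background and definitions}

Let $G$ be a connected, simply connected complex simple Lie group with Lie
algebra $\g$ of rank $r$. We normalize the invariant form so that long
roots have square length $2$, and we put
$\Phi(\xi,\xi',\xi'')=(\xi,[\xi',\xi''])$. Functions are holomorphic and
may be defined only locally. Remark \ref{real} covers the real case.

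\subsection{Twisted polygons and their invariants}

\begin{definition}
Let $H\subset G$ be a closed complex subgroup with Lie algebra $\h$, and
let $o$ be the base point of $G/H$. A \emph{twisted $N$-gon} is a sequence
$x_s\in G/H$, $s\in\mathbb Z$, together with a \emph{monodromy} $g\in G$
such that $x_{s+N}=g\cdot x_s$. A \emph{frame} along it is a sequence
$\rho_s\in G$ with $\rho_s\cdot o=x_s$ and $\rho_{s+N}=g\rho_s$. The
\emph{Maurer--Cartan matrices} of the frame are
$K_s=\rho_s^{-1}\rho_{s+1}$.
\end{definition}

The $K_s$ are periodic and determine the polygon up to the action of $G$.
A change of frame is a gauge transformation
$K_s\mapsto u_s^{-1}K_su_{s+1}$ with periodic $u_s\in H$. We therefore
identify the \emph{invariants} of polygons with the gauge invariant
functions on $G^N$. A discrete moving frame in the sense of \cite{MMW}
fixes the gauge, and the entries of the $K_s$ are then the Maurer--Cartan
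invariants. Sums over $s$ run over one period.

For a function $F$ on $G^N$, define $a_s,b_s\in\g$ by
\[
(a_s,y)=\frac{d}{dt}\Big|_{0}F(\dots,e^{ty}K_s,\dots),\qquad
(b_s,y)=\frac{d}{dt}\Big|_{0}F(\dots,K_{s-1}e^{ty},\dots),
\]
and put $\xi_s=b_s-a_s$. For a second function $F'$ we write
$a'_s,b'_s,\xi'_s$. Note that $b_{s+1}=\Ad_{K_s}^{-1}a_s$. An evolution
$(\rho_s)_t=\rho_s\N_s$ with periodic $\N_s\in\g$ induces
\begin{equation}\label{evol}
(K_s)_t=K_s\N_{s+1}-\N_sK_s,\qquad F_t=\sum_s(\xi_s,\N_s).
\end{equation}
In particular $\xi_s\in\h^\perp$ when $F$ is an invariant.

\subsection{Nilpotent orbits of height two}

Let $e\ne0$ be nilpotent, let $\O$ be its adjoint orbit, and put $D=\ad e$.
The operator $D$ is skew for the invariant form. Choose an
$\mathfrak{sl}(2)$-triple $(e,h,f)$ with $h$ dominant in the Lie algebra of
a maximal torus $T$, and let $\g_j$ be the $j$-eigenspace of $\ad h$. Let
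$n\in G$ be the image of
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in\mathrm{SL}(2)$.
The stabilizer $H$ of $e$ has $\h=\ker D$ and $\h^\perp=D\g$.

\begin{definition}
We say that $e$ and $\O$ have \emph{height two} if $D^3=0$.
\end{definition}

In that case $\g=\g_{-2}\oplus\dots\oplus\g_2$, $D^2\g=\g_2$, and
$d=\dim\O=\dim\g_1+2\dim\g_2$. The minimal orbit, which is the orbit of a
highest root vector, has height two in every $\g$. So does the orbit of any
nonzero matrix of square zero in a classical Lie algebra.

\begin{lemma}\label{height}
The form $\Phi$ vanishes on $D\g$ if and only if $e$ has height two.
\end{lemma}
\begin{proof}
If $D^3=0$, then $D\g=D\g_{-2}\oplus\g_1\oplus\g_2$. On homogeneous
elements $\Phi$ vanishes unless the degrees sum to zero, so we may take all
three arguments in $D\g_{-2}$. There $\Ad_n$ acts by $-1$. Since $\Phi$ is
invariant and trilinear, it vanishes.

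If $D^3\neq0$, there is $0\neq y\in\g_{-k}$ with $k\ge3$. Then $D^2y\ne0$,
so $(y',D^2y)\ne0$ for some $y'\in\g_{k-4}$. We have $h=Df$ and
$\Phi(h,Dy',Dy)=(k-2)(Dy',Dy)\ne0$.
\end{proof}

An invariant of polygons in $\O$ is a $G$-invariant function of
$(x_0,\dots,x_{N-1},g)\in\O^N\times G$. Let $\nabla_sF\in\g$ be its
gradient in $x_s$, defined modulo the centralizer of $x_s$. Then
(\ref{evol}) gives
\begin{equation}\label{eta}
\xi_s=D\eta_s,\qquad \eta_s=\Ad_{\rho_s}^{-1}\nabla_sF .
\end{equation}

\begin{example}\label{ex}
Let $\omega$ be a symplectic form on a vector space, and let $\g$ be its
symplectic Lie algebra. The minimal orbit consists of the maps
$x=\omega(v,\cdot)\,v$ with $v\ne0$. So a polygon in $\O$ is a sequence of
vectors $v_s$, each given up to sign. Put
\[
\ell_s=\frac1{\omega(v_s,v_{s+1})},\qquad p_s=\ell_s^2,\qquad
q_s=\ell_{s-1}\ell_s\,\omega(v_{s-1},v_{s+1}).
\]
In the plane we have $\ell_{s-1}v_{s-1}+\ell_sv_{s+1}=q_sv_s$. If $(y_s)$
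is a centro-affine polygon and $v_s=\omega(y_{s-1},y_s)^{-1/2}y_s$, then
$p_s$ and $q_s$ are the Miura variables of \cite[Section 5.1]{MMW}, up to a
shift of the index.
\end{example}

\section{Hamiltonian structures on the invariants}

We define
\begin{align}
\{F,F'\}_1&=\tfrac12\sum_s\big(e,[a_s,b'_s]+[b_s,a'_s]\big),\label{b1}\\
\{F,F'\}_2&=\tfrac12\sum_s\big((b_s,a'_s)-(a_s,b'_s)\big),\label{b2}\\
\{F,F'\}_3&=\sum_s\big(e,[\eta_s,\eta'_s]\big)
=\sum_s\big(x_s,[\nabla_sF,\nabla_sF']\big).\label{b3}
\end{align}
The second formula makes sense on any $G/H$, the first whenever $H$ fixes
$e$, and the third on $\O$. A gauge transformation replaces $a_s,b_s$ by
$\Ad_{u_s}^{-1}a_s,\Ad_{u_s}^{-1}b_s$, so brackets of invariants are
invariants. The brackets are \emph{local}: if two invariants depend on
disjoint intervals of vertices, their bracket is zero. We write $\pi_j$ for
the bivectors, and $\pi_j\,dF'$ for the vector field $F\mapsto\{F,F'\}_j$.

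Since $(a_s,a'_s)=(b_{s+1},b'_{s+1})$, we also have
\begin{equation}\label{b2bis}
\{F,F'\}_2=\tfrac12\sum_s(\xi_s,a'_s+b'_s).
\end{equation}
By (\ref{evol}), $\pi_2\,dF'$ is thus induced by the invariant evolution of
polygons with $\N_s=\frac12(a'_s+b'_s)$.

\subsection{A Hamiltonian pair}

\begin{lemma}\label{jacobi}
The Jacobiator of $\{\,,\}_2$ on $F,F',F''$ is a fixed nonzero multiple of
$\sum_s\Phi(\xi_s,\xi'_s,\xi''_s)$.
\end{lemma}
\begin{proof}
Take an orthonormal basis of $\g$, with totally skew structure constants
$c_{ijk}$. Let $A^s_i$ and $B^s_i$ be the vector fields on $G^N$ that give
the components of $a_s$ and $b_s$. Then
$[B^s_i,B^s_j]=\sum_kc_{ijk}B^s_k$ and
$[A^s_i,A^s_j]=-\sum_kc_{ijk}A^s_k$, and all other commutators vanish. As
$\pi_2=\frac12\sum B^s_i\wedge A^s_i$, its Schouten bracket is
\[
[\pi_2,\pi_2]=\tfrac14\sum c_{ijk}
\big(B^s_i\wedge A^s_j\wedge A^s_k-B^s_i\wedge B^s_j\wedge A^s_k\big).
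\]
The invariance of $\Phi$ gives
$\sum_{ijk}c_{ijk}A^s_i\wedge A^s_j\wedge A^s_k
=\sum_{ijk}c_{ijk}B^{s+1}_i\wedge B^{s+1}_j\wedge B^{s+1}_k$.
Summing over $s$, we get
\[
[\pi_2,\pi_2]=\tfrac1{12}\sum c_{ijk}
(B^s_i-A^s_i)\wedge(B^s_j-A^s_j)\wedge(B^s_k-A^s_k).\qedhere
\]
\end{proof}

If $H$ fixes $e$, the map
\[
\sigma_c:(K_s)\mapsto(\exp(ce)K_s),\qquad c\in\C,
\]
commutes with gauge transformations, and so acts on invariants. The
gradients of $F\circ\sigma_c$ at $K$ are $e^{-cD}a_s$ and $b_s$, where
$a_s,b_s$ are those of $F$ at $\sigma_c(K)$.

\begin{theorem}\label{pair}
Suppose that $\Phi$ vanishes on $\h^\perp$, and that $H$ fixes an element
$e$ of height two with $D^2\g\subset\h$. Then $\pi_1$ and $\pi_2$ form a
Hamiltonian pair on the invariants of twisted $N$-gons in $G/H$, and
\begin{equation}\label{shift2}
\{F\circ\sigma_c,F'\circ\sigma_c\}_2
=\big(\{F,F'\}_2+c\{F,F'\}_1\big)\circ\sigma_c .
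\end{equation}
\end{theorem}
\begin{proof}
By Lemma \ref{jacobi}, $\pi_2$ is Poisson on invariants. Dropping the index
$s$, the summand on the left of (\ref{shift2}) is
\[
\tfrac12\big((b,a')-(a,b')\big)+\tfrac c2\big((Da,b')-(b,Da')\big)
+\tfrac{c^2}4\big((b,D^2a')-(D^2a,b')\big).
\]
The coefficient of $c$ is the summand of (\ref{b1}). The operator $D^2$ is
symmetric with image in $\h$, so it kills $\h^\perp$. Hence $D^2b=D^2a$ and
$D^2b'=D^2a'$, and the coefficient of $c^2$ vanishes. This proves
(\ref{shift2}). Since $\sigma_c$ is invertible, $\pi_2+c\pi_1$ is Poisson
for all $c$.
\end{proof}

By Lemma \ref{height}, the hypotheses hold for every orbit of height two.
They also hold for the base affine space $G/U$, where $U$ is a maximal
unipotent subgroup and $e$ is a highest root vector. Indeed, $\h^\perp$ is
then a Borel subalgebra and $D^2\g=\C e$.

\subsection{The third bracket}

\begin{theorem}\label{triple}
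Let $\O$ be a nonzero nilpotent orbit.
\begin{enumerate}
\item If $\O$ has height two, every linear combination of
$\pi_1,\pi_2,\pi_3$ is Poisson on the invariants of twisted $N$-gons in
$\O$, and
\begin{equation}\label{shift3}
\{F\circ\sigma_c,F'\circ\sigma_c\}_3
=\big(\{F,F'\}_3+2c\{F,F'\}_2+c^2\{F,F'\}_1\big)\circ\sigma_c .
\end{equation}
\item Otherwise $\pi_2$ is not Poisson on these invariants when
$N>3\dim\g$.
\end{enumerate}
\end{theorem}
\begin{proof}
The bracket (\ref{b3}) is the Kirillov--Kostant bracket of $\O^N$, with $g$
as a parameter, so it is Poisson. For $F\circ\sigma_c$, the element $\xi$
becomes $b-e^{-cD}a=D\eta^c$, where
\[
\eta^c=\eta+ca-\tfrac{c^2}{2}Da .
\]
The summand on the left of (\ref{shift3}) is $(D\eta^c,\eta'^c)$. Its
coefficients of $c,c^2,c^3,c^4$ are, in turn,
\begin{gather*}
(\xi,a')-(a,\xi')=(b,a')-(a,b'),\\
(Da,a')-\tfrac12(\xi,Da')+\tfrac12(Da,\xi')=\tfrac12\big((Da,b')-(b,Da')\big),\\
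-\tfrac12\big((Da,Da')+(D^2a,a')\big)=0,\qquad \tfrac14(D^2a,Da')=0 .
\end{gather*}
This proves (\ref{shift3}), so $\pi_3+2c\pi_2+c^2\pi_1$ is Poisson for all
$c$. The terms of order $c$ and $c^2$ in its Jacobi identity give
$[\pi_3,\pi_2]=0$ and $[\pi_3,\pi_1]=-2[\pi_2,\pi_2]$. Together with
Theorem \ref{pair}, this shows that all $[\pi_i,\pi_j]$ vanish on
invariants.

For the second claim, choose three disjoint sets of $\dim\g$ indices in
$\{1,\dots,N-1\}$. Since $\O$ spans $\g$, there is a polygon whose vertices
form a basis of $\g$ on each set. Let $F=\sum_jc_j(x_0,x_j)$, with constant
$c_j$ and $j$ in the first set. Define $F'$ and $F''$ in the same way from
the other two sets. Only $s=0$ contributes to the sum in Lemma
\ref{jacobi}. By (\ref{eta}), the constants can be chosen so that
$\xi_0,\xi'_0,\xi''_0$ are any three elements of $D\g$. Now apply Lemma
\ref{height}.
\end{proof}

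\section{Completely integrable evolutions of polygons}

From now on $e$ has height two. The map $\sigma_\lambda$ introduces a
spectral parameter. Put $E_s=\exp(\lambda x_s)$, where for a general $G/H$
we write $x_s$ for $\Ad_{\rho_s}e$, and put
\begin{equation}\label{mono}
M_s(\lambda)=E_s\cdots E_{s+N-1}\,g
=\rho_s\big(e^{\lambda e}K_s\cdots e^{\lambda e}K_{s+N-1}\big)\rho_s^{-1}.
\end{equation}
Then $M_{s+1}=E_s^{-1}M_sE_s$.

\subsection{The local hierarchy}

The linear form $\varpi=(h,\cdot)$ is a dominant integral weight,
orthogonal to the roots of $\g_0$. Let $V$ be the irreducible module with
highest weight $\varpi$, and put $m=\varpi(h)$. The eigenvalues of $h$ on
$V$ lie in $[-m,m]$, and the top eigenspace is a line $\C v_+$. Hence
$\lambda^{-m}\exp(\lambda e)$ acts on $V$ as a polynomial in
$\lambda^{-1}$. Its constant term has rank one, and we write it as
$v_+\otimes\alpha$ with $\alpha\in V^*$.

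\begin{definition}
A polygon is \emph{regular} if $\kappa_s=\alpha(K_sv_+)\ne0$ for all $s$.
\end{definition}

Regularity is generic and does not depend on the frame. For a regular
polygon, $\lambda^{-Nm}M_0(\lambda)$ acts on $V$ at $\lambda=\infty$ with
rank one and trace $\prod\kappa_s\ne0$. So for large $\lambda$,
$M_0(\lambda)$ has a simple eigenvalue $w(\lambda)$ of strictly largest
modulus, and the expansion
\[
\log\big(\lambda^{-Nm}w(\lambda)\big)=\sum_{k\ge0}I_k\lambda^{-k}
\]
converges and defines invariants $I_k$.

\begin{theorem}\label{hierarchy}
Let $G/H$ satisfy the hypotheses of Theorem \ref{pair}.
\begin{enumerate}
\item Each $I_k$ is local: it is the sum over $s$ of one function of
$K_s,\dots,K_{s+k}$, which does not depend on $N$. In particular
$I_0=\sum\log\kappa_s$.
\item We have $\pi_1dI_0=0$ and $\pi_2dI_k=\pi_1dI_{k+1}$ for $k\ge0$. The
$I_k$ are in involution for both brackets. The commuting fields
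$X_k=\pi_2dI_k$ are induced by local invariant evolutions of polygons.
\item If $G/H=\O$, then $X_0=0$, the $I_k$ are also in involution for
$\pi_3$, and
\begin{equation}\label{lenard}
X_k=\pi_1dI_{k+1}=\pi_2dI_k=\pi_3dI_{k-1},\qquad k\ge1 .
\end{equation}
The field $X_k$ is induced by $(x_s)_t=[\nabla_sI_{k-1},x_s]$, and these
evolutions of polygons commute.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $L_s=\lambda^{-m}e^{\lambda e}K_s$, acting on $V$, and fix
$\zeta\in V^*$ with $\zeta(v_+)=1$. We look for
$\psi_s\in v_++\lambda^{-1}V[[\lambda^{-1}]]$ such that
\[
\psi_s=\frac{L_s\psi_{s+1}}{\mu_s},\qquad \mu_s=\zeta(L_s\psi_{s+1}).
\]
The image of $L_s(\infty)$ is $\C v_+$, and $\mu_s(\infty)=\kappa_s\ne0$.
Therefore the coefficient of $\lambda^{-k}$ in $L_s\psi_{s+1}/\mu_s$
involves only coefficients of $\psi_{s+1}$ of order less than $k$. By
induction there is a unique solution. It is periodic, and its $k$th
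coefficient depends only on $K_s,\dots,K_{s+k-1}$. By (\ref{mono}),
$\lambda^{-Nm}w=\prod\mu_s$. Expanding $\sum\log\mu_s$ proves the first
claim.

Let $C$ be a class function of $K_0\cdots K_{N-1}$, possibly defined only
locally. By (\ref{evol}) it has $\xi_s=0$ for all $s$. So it is a Casimir
of $\pi_2$ by (\ref{b2bis}), and of $\pi_3$ by (\ref{eta}). For fixed large
$\lambda$ we have $\log w(\lambda)=C\circ\sigma_\lambda$ for such a $C$.
Taking $c=-\lambda$ in (\ref{shift2}) and (\ref{shift3}) gives
\[
(\pi_2-\lambda\pi_1)\,d\log w=0,\qquad
(\pi_3-2\lambda\pi_2+\lambda^2\pi_1)\,d\log w=0,
\]
the second when $G/H=\O$. In that case
$(\pi_3-\lambda\pi_2)\,d\log w=0$ as well. Comparing powers of $\lambda$
gives all the stated recursions.

Involutivity follows by the Lenard--Magri argument \cite{Ma}:
\[
\{I_j,I_k\}_1=\{I_j,I_{k-1}\}_2=\{I_{j+1},I_{k-1}\}_1=\dots
=\{I_{j+k},I_0\}_1=0,
\]
and the recursions transfer this to the other brackets. The realizations on
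polygons come from (\ref{b2bis}) and (\ref{b3}), and they are local because
the $I_k$ are. The last ones are Hamiltonian flows of commuting functions
on $\O^N\times G$, so they commute.
\end{proof}

For the minimal orbit, $V=\g$ and $\kappa_s$ is a constant multiple of
$(x_s,x_{s+1})$. Thus $X_1$ is the flow (\ref{first}).

\medskip
\noindent\textbf{Example \ref{ex}, continued.} Here
$(x_s,x_{s+1})=-\omega(v_s,v_{s+1})^2$, and (\ref{first}) becomes
\[
(v_s)_t=\ell_sv_{s+1}-\ell_{s-1}v_{s-1}.
\]
The invariants $\omega^j_s=\omega(v_s,v_{s+j})$ evolve by
\[
(\omega^j_s)_t=\ell_s\omega^{j-1}_{s+1}-\ell_{s-1}\omega^{j+1}_{s-1}
+\ell_{s+j}\omega^{j+1}_s-\ell_{s+j-1}\omega^{j-1}_s,\qquad
\ell_s=1/\omega^1_s .
\]
If the space has dimension $d$, these equations close for $1\le j\le d$.
Indeed $\omega^0_s=0$, and $\omega^{d+1}_s$ is determined by the vanishing
of the Pfaffian of the Gram matrix of $d+2$ consecutive vertices. In the
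plane we get $(p_s)_t=2p_s(q_s-q_{s+1})$ and $(q_s)_t=2(p_{s-1}-p_s)$,
which is (\ref{toda}) with time rescaled. There $\pi_3$ is a multiple of
the canonical bracket of the $v_s$, and $\sigma_c$ fixes $p_s$ and sends
$q_s$ to $q_s+c$. So our triple is the Toda triple, as in \cite{K}.

\subsection{Liouville integrability}

\begin{theorem}\label{liouville}
Let $\O$ have height two and dimension $d$, and let $N\ge1$. At a generic
twisted $N$-gon in $\O$, the moduli space has dimension $Nd$, each of
$\pi_1,\pi_2,\pi_3$ has rank $Nd-2r$, and the $dI_k$ span a space of
dimension $Nd/2+r$. Hence the hierarchy is Liouville integrable for each of
the three brackets.
\end{theorem}

We first study all the spectral invariants of $M=M_0$, and then show that
the local ones generate them. Let $V_1,\dots,V_r$ be the fundamental
modules, with highest weights $\varpi_i$ and characters $\chi_i$. Define
$\nabla\chi_i(u)\in\g$ by $(\nabla\chi_i(u),y)=\tr_{V_i}(yu)$; it is fixed
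by $\Ad_u$. An element of $G$ is called regular if its centralizer has
dimension $r$. We use the following results of Steinberg \cite{St}.
\begin{itemize}
\item The $\chi_i$ generate the polynomial class functions. They identify
$T/\W$ with $\C^r$, where $\W$ is the Weyl group.
\item The irregular elements form a closed set of codimension three.
\item If $u$ is regular, the $\nabla\chi_i(u)$ are linearly independent,
and hence form a basis of $\ker(\Ad_u-1)$.
\end{itemize}

Put $m_i=\varpi_i(h)\ge1$. Since $\sum\varpi_i$ is half the sum of the
positive roots, $\sum m_i=d/2$. The function
$P_i(\lambda)=\chi_i(M(\lambda))$ is a polynomial of degree at most $Nm_i$.
So we have a map
\[
P:\O^N\times G\to\B=\bigoplus_{i=1}^r\C[\lambda]_{\le Nm_i},\qquad
\dim\B=Nd/2+r .
\]

\begin{proposition}\label{submersion}
The map $P$ is a submersion at a generic point.
\end{proposition}
\begin{proof}
A generic point has the following two properties.

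(a) \emph{$M(\lambda)$ is regular for every $\lambda\in\C$.} For fixed
$x_0,\dots,x_{N-1}$, the pairs $(\lambda,g)$ with $M(\lambda)$ irregular
form a set of dimension $\dim G-2$, so its projection misses a generic $g$.

(b) \emph{The limits of $\lambda^{-Nm_i}\nabla\chi_i(M(\lambda))$ as
$\lambda\to\infty$ are linearly independent.} These limits are the
gradients in $g$ of the coefficients of $\lambda^{Nm_i}$ in $P_i$. The
condition is Zariski open, so one example suffices. The $\mathrm{SL}(2)$
identity $e^{\lambda e}=e^{f/\lambda}\lambda^hn\,e^{f/\lambda}$ shows that
$\lambda^{-m_i}e^{\lambda e}\to\mathrm{pr}_i\,n$ on $V_i$, where
$\mathrm{pr}_i$ is the projection onto the top eigenspace of $h$. Take
$\rho_0=1$, $K_0=\dots=K_{N-2}=n^{-1}$ and $K_{N-1}=n^{-1}t$ with $t\in T$.
Then only $g$ varies with $t$, and the coefficients in question are
$\tr(\mathrm{pr}_i\,t)$. These functions have highest terms $t^{\varpi_i}$,
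so they are algebraically independent. Their differentials are therefore
independent for generic $t$.

Now suppose that a linear form on $\B$ annihilates the image of $dP$ at a
point satisfying (a) and (b). Write $[\,\cdot\,]_j$ for the coefficient of
$\lambda^j$. The form is $(Q_i)\mapsto\sum_i[c_iQ_i]_0$, where $c_i$ is a
polynomial in $\lambda^{-1}$ of degree at most $Nm_i$. Define Laurent
polynomials
\[
A_0=\sum_ic_i\nabla\chi_i(M),\qquad A_{s+1}=\Ad_{E_s}^{-1}A_s .
\]
Since $\Ad_MA_0=A_0$, we have $A_N=\Ad_gA_0$. Varying $g$ gives
$[A_0]_0=0$. The variation $\delta x_s=[y,x_s]$ has
$\delta E_s\,E_s^{-1}=y-\Ad_{E_s}y$, and it gives $[A_s-A_{s+1}]_0=0$.
Hence $A_s=A_s^++A_s^-$ for $0\le s\le N$, where $A_s^+$ has only positive
powers of $\lambda$ and $A_s^-$ only negative ones.

We claim that $\Ad_{E_s}^{-1}$ respects this splitting. Write
$D_s=\ad x_s$, so that $\Ad_{E_s}^{-1}=1-\lambda D_s+\frac12\lambda^2D_s^2$.
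This operator preserves positive powers. If
$A_s^-=u_1\lambda^{-1}+u_2\lambda^{-2}+\cdots$, then the nonnegative part
of $\Ad_{E_s}^{-1}A_s^-$ is
\[
\big(\tfrac12D_s^2u_2-D_su_1\big)+\tfrac12\lambda D_s^2u_1 .
\]
The first term is $[A_{s+1}]_0=0$. Applying $D_s$ to it and using
$D_s^3=0$ shows that the second term vanishes too. This proves the claim.

It follows that $\Ad_{gM^{-1}}A_0^+=A_N^+=\Ad_gA_0^+$, so $A_0^+$ is fixed
by $\Ad_M$. By (a), $A_0^+=\sum c_i^+\nabla\chi_i(M)$ with polynomials
$c_i^+$ that vanish at $\lambda=0$. Then
$\sum(c_i-c_i^+)\nabla\chi_i(M)=A_0^-$ tends to zero at infinity. By (b),
so does each $\lambda^{Nm_i}(c_i-c_i^+)$. These are polynomials in
$\lambda$, so $c_i=c_i^+$. As $c_i$ and $c_i^+$ have no powers of $\lambda$
in common, $c_i=0$.
\end{proof}

\begin{proposition}\label{generate}
At a generic point, the $dI_k$ and the components of $dP$ span the same
space.
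\end{proposition}
\begin{proof}
The eigenvalue $w(\lambda)$ is a simple root of a polynomial whose
coefficients are polynomials in the $P_i(\lambda)$. So the $I_k$ are
locally functions of $P$. For the converse we use the curves
\[
\Gamma_Q=\{(\lambda,t)\in\C\times T:\ \chi_i(t)=Q_i(\lambda),\ i=1,\dots,r\},
\qquad Q\in\B .
\]
Each is finite over $\C$ and has pure dimension one.

We first show, by Bertini's argument, that $\Gamma_Q$ is irreducible for
generic $Q$. Let $Z\to\B$ be the total space of the family. In
$Z\times_\B Z$, the locus $\lambda\ne\lambda'$ is dense in every fibre.
Since $Nm_i\ge1$, the values of $Q$ at two distinct points can be
prescribed freely. So this locus is a bundle of affine spaces over
$\{\lambda\ne\lambda'\}\times T\times T$, and $Z\times_\B Z$ is
irreducible. If the generic $\Gamma_Q$ were reducible, the pairs of points
on the same component and the pairs on different components would give
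distinct components of $Z\times_\B Z$. Hence the generic $\Gamma_Q$ is
irreducible. By Proposition \ref{submersion}, so is $\Gamma=\Gamma_P$ for a
generic polygon.

Let $\Gamma^\circ\subset\Gamma$ be the nonempty open set where $t$ is
regular. It is a connected unramified $\W$-cover of the complement of a
finite set in $\C$. A tangent vector $\delta$ at our polygon determines, by
$\delta\chi_i(t)=\delta P_i(\lambda)$, a holomorphic $\W$-equivariant
function $z=t^{-1}\delta t$ on $\Gamma^\circ$ with values in
$\operatorname{Lie}T$. Suppose that $\delta I_k=0$ for all $k$, so that
$\delta w=0$. On some open subset of $\Gamma^\circ$ we have $w=t^\gamma$
for a weight $\gamma$ of $V$, and $\gamma\neq0$ because $w$ is not
constant. There $\gamma(z)=\delta w/w=0$. By analytic continuation,
$\gamma(z)=0$ on all of $\Gamma^\circ$. By equivariance, $z$ is annihilated
by the whole $\W$-orbit of $\gamma$. This orbit spans
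$(\operatorname{Lie}T)^*$, since $\g$ is simple. Hence $z=0$ and
$\delta P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
A generic monodromy is conjugate to a regular element of $T$, so the moduli
space is locally $T\times(\O^N/T)$. Because $\O$ spans $\g$, the action of
$T$ on $\O^N$ is locally free at generic points. The dimension is therefore
$Nd$. The bracket $\pi_3$ is zero on the first factor. On the second it is
the quotient of a symplectic structure by a locally free Hamiltonian action
of $T$, which has corank $r$. So $\pi_3$ has corank $2r$.

Let $S$ be the span of the $dI_k$. By Propositions \ref{submersion} and
\ref{generate}, $\dim S=Nd/2+r$, and its annihilator $S^\circ$ has
dimension $Nd/2-r$. By involutivity $\pi_3S\subset S^\circ$, while
$\dim\pi_3S\ge\dim S-2r=\dim S^\circ$. Thus $\pi_3S=S^\circ$. By Theorem
\ref{hierarchy}, each of $\pi_1S$, $\pi_2S$, $\pi_3S$ is the span of the
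$X_k$, so all three equal $S^\circ$. A covector in $\ker\pi_j$ annihilates
$\pi_jS=S^\circ$, and so lies in $S$. Hence
$\dim\ker\pi_j=\dim S-\dim S^\circ=2r$.
\end{proof}

The formulas for the $X_k$ are local and independent of $N$, so they also
define commuting flows of infinite polygons. On $N$-gons they span a space
of dimension $Nd/2-r$ at a generic point. Letting $N$ grow, we see that the
hierarchy contains infinitely many linearly independent flows.

\section{Integrable invariant maps}

Fix a regular twisted $N$-gon in $\O$. Choose $R$ so that $w(\lambda)$ is
the simple eigenvalue of strictly largest modulus on a neighbourhood of
$|\lambda|\ge R$. Let $\Pi_s(\lambda)$ be the spectral projection of
$M_s(\lambda)$ for this eigenvalue, and define $h_s(\lambda)\in\g$ by
\[
(h_s(\lambda),y)=\tr_V\big(y\,\Pi_s(\lambda)\big).
\]
Then $h_s$ is holomorphic for $R\le|\lambda|\le\infty$. It satisfies
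$h_{s+1}=\Ad_{E_s}^{-1}h_s$ and
$\delta\log w=(h_s,\delta M_s\,M_s^{-1})$.

Moreover, $h_s(\lambda)$ is conjugate to $h$. To see this, conjugate the
semisimple part of $M_s(\lambda)$ into $T$. The eigenvalue of strictly
largest modulus belongs to a vertex of the weight polytope of $V$, and we
may take this vertex to be $\varpi$. Then $\Pi_s$ is the projection onto
$\C v_+$, and $h_s=h$. The case $\lambda=\infty$ follows because the orbit
of $h$ is closed.

For $|\eps|R<1$ put $\tau=1-\eps\lambda$, and consider the invariant
evolution
\begin{equation}\label{Xeps}
X^\eps=-\sum_{k\ge1}\frac{\eps^k}{k}X_k ,
\end{equation}
where $X_k$ acts on polygons as in Theorem \ref{hierarchy}(3). For a
semisimple $\nu\in\g$ with real eigenvalues, let $\p^+(\nu)$ and
$\p^-(\nu)$ be the sums of the nonnegative and of the nonpositive
eigenspaces of $\ad\nu$.

\begin{theorem}\label{maps}
For small $\eps$ and $0\le t\le1$, the time $t$ map
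$(x_s)\mapsto(\tilde x_s)$ of $X^\eps$ is defined near the given polygon,
and has the following properties.
\begin{enumerate}
\item It is invariant, and it preserves $\pi_1,\pi_2,\pi_3$ and every
$I_k$. Hence it is Liouville integrable for each bracket.
\item There are $G$-valued functions $W_s(\lambda)$, holomorphic for
$|\lambda|\le R$, with $W_s(0)=1$ and
\begin{equation}\label{lax}
W_s(\lambda)\exp(\lambda x_s)=\exp(\lambda\tilde x_s)\,W_{s+1}(\lambda).
\end{equation}
For $t=1$, $\Ad W_s$ is a Laurent polynomial in $\tau$ with exponents
between $-2$ and $2$, and $(\tilde x_s)$ is an algebraic function of the
polygon and of $\eps$.
\item If $\g_1=0$, the map for $t=\frac12$ is already algebraic. It is
\begin{equation}\label{explicit}
\tilde x_s=x_s+\eps(\nu_s-\nu_{s+1}),
\end{equation}
where $\nu_s$ is the conjugate of $h/2$ with
$\p^+(\nu_s)=\p^+(h_s(\infty))$ and $\p^-(\nu_s)=\p^-(h_s(1/\eps))$.
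\end{enumerate}
\end{theorem}
\begin{proof}
By (\ref{lenard}), $X^\eps$ is Hamiltonian for $\pi_j$, $j=1,2,3$, with the
convergent Hamiltonian $-\sum_{k\ge1}\eps^kI_{k+2-j}/k$. This gives the
first claim wherever the flow is defined.

We now integrate the flow. Put $A_s=h_s\log\tau$ and expand in Laurent
series on the circle $|\lambda|=R$. The Hamiltonian for $\pi_3$ is
$\mathcal H=[\log\tau\,\log(\lambda^{-Nm}w)]_1$. Under
$\delta x_s=[y,x_s]$ it changes by $([A_s-A_{s+1}]_1,y)$, and this must
equal $([x_s,\nabla_s\mathcal H],y)$. So $X^\eps$ reads
\begin{equation}\label{flow}
(x_s)_t=[A_{s+1}-A_s]_1 .
\end{equation}
For small $\eps$ the loop $\exp(tA_s)$ is close to the identity. It
therefore has a unique Birkhoff factorization \cite[Chapter 8]{PS}
\[
\exp(tA_s)=W_s^{-1}Y_s ,
\]
where $W_s$ is holomorphic for $|\lambda|\le R$ with $W_s(0)=1$, and $Y_s$
is holomorphic for $R\le|\lambda|\le\infty$. Both factors are close to the
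identity, and uniqueness gives $W_{s+N}=gW_sg^{-1}$. Since
$A_{s+1}=\Ad_{E_s}^{-1}A_s$, we have
\[
\tilde E_s:=W_sE_sW_{s+1}^{-1}=Y_sE_sY_{s+1}^{-1}
\]
on the circle. Thus $\tilde E_s$ is entire, and $\tilde E_s(0)=1$. With a
prime now denoting $d/d\lambda$,
\[
\tilde E_s'\tilde E_s^{-1}
=Y_s'Y_s^{-1}+\Ad_{Y_s}\big(x_s-\Ad_{E_s}(Y_{s+1}^{-1}Y_{s+1}')\big).
\]
At infinity $Y'=O(\lambda^{-2})$, while $\Ad_{E_s}=O(\lambda^2)$ because
$\O$ has height two. So the left side is entire and bounded. It is
therefore a constant $\tilde x_s$, and
$\tilde E_s=\exp(\lambda\tilde x_s)$. Letting $\lambda\to\infty$ shows that
$\tilde x_s$ is conjugate to $x_s+(\ad x_s)^2u$ for a small $u\in\g$. Since
$D^2\g=\g_2=[\g_0,e]$, the orbit $\O$ contains a neighbourhood of $e$ in
$D^2\g$. Hence $\tilde x_s\in\O$. We have obtained a polygon with monodromy
$g$ that satisfies (\ref{lax}), and
\begin{equation}\label{xtilde}
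\tilde x_s=x_s+W_s'(0)-W_{s+1}'(0).
\end{equation}

The matrix $\tilde M_s$ of this polygon is conjugate to $M_s$, by $W_s$
inside the circle and by $Y_s$ outside it. So the new polygon has the same
$w$, and $\tilde A_s=\Ad_{W_s}A_s$ on the circle. Differentiating the
factorization in $t$ gives
$(W_s)_tW_s^{-1}+\tilde A_s=(Y_s)_tY_s^{-1}$. The coefficient of $\lambda$
in this identity says that $(W'_s(0))_t=-[\tilde A_s]_1$. By
(\ref{xtilde}), $(\tilde x_s)$ solves (\ref{flow}) with initial value
$(x_s)$.

For $t=1$, the formula $W_s=Y_s\tau^{-h_s(\lambda)}$ continues $\Ad W_s$ to
the Riemann sphere. The eigenvalues of $\ad h_s$ are integers in $[-2,2]$,
so the only singularities are poles of order at most two at $\tau=0$ and
$\tau=\infty$. This gives the stated form of $\Ad W_s$. Let $Z$ be any
$\operatorname{End}\g$-valued Laurent polynomial of that form such that
$Z=1$ at $\lambda=0$ and $Z\Ad\tau^{h_s(\lambda)}$ is holomorphic at
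$\tau=0,\infty$. Then $Z\Ad W_s^{-1}$ is holomorphic on the sphere, so
$Z=\Ad W_s$. Thus $\Ad W_s$ is the unique solution of a finite linear
system. Its coefficients are built from Taylor coefficients of $h_s$ at
$1/\eps$ and $\infty$, which are algebraic in the polygon and $\eps$. By
(\ref{xtilde}), the map is algebraic.

Finally, let $\g_1=0$ and $t=\frac12$, and work in the adjoint group. For
small $\eps$ the two parabolic subalgebras in the statement are opposite,
because $h_s(1/\eps)$ is close to $h_s(\infty)$. So $\nu=\nu_s$ is well
defined and algebraic, and $\ad\nu$ has eigenvalues $0,\pm1$. Near $\tau=0$
write $h_s(\lambda)/2=\Ad_{u(\lambda)}\nu$ with $u$ holomorphic. At
$\tau=0$, $u$ normalizes $\p^-(\nu)$. Hence $u=\exp(y)\,u_-$, where $u_-$
lies in the parabolic subgroup of $\p^-(\nu)$, $[\nu,y]=y$, and
$y=O(\tau)$. It follows that
\[
\tau^{-\nu}\tau^{h_s(\lambda)/2}
=\exp(y/\tau)\,(\tau^{-\nu}u_-\tau^{\nu})\,u^{-1}
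\]
is holomorphic at $\tau=0$. The same argument with $\p^+$ applies at
$\tau=\infty$. By uniqueness of the factorization, $W_s=\tau^{-\nu_s}$, and
(\ref{xtilde}) becomes (\ref{explicit}).
\end{proof}

\noindent\textbf{Example \ref{ex}, continued.} In the plane $\g_1=0$, so
(\ref{explicit}) applies. Let $\psi_s\in\C^2$ be eigenvectors of
$M_s(1/\eps)$ for the smaller eigenvalue, scaled so that
$\psi_s=\exp(x_s/\eps)\psi_{s+1}$. With $\varphi_s=\omega(v_s,\psi_s)$ we
have
\[
\psi_s-\psi_{s+1}=\varphi_sv_s/\eps,\qquad
\psi_{s+1}=\ell_s(\varphi_sv_{s+1}-\varphi_{s+1}v_s).
\]
Hence $\ell_{s-1}\varphi_{s-1}+\ell_s\varphi_{s+1}=(q_s+1/\eps)\varphi_s$,
and $\beta_s=\eps\ell_s\varphi_{s+1}/\varphi_s$ satisfies the recurrence in
(\ref{todamap}). The element $\nu_s$ has eigenvalue $\frac12$ on $v_s$ and
$-\frac12$ on $\psi_s$, so
$\nu_s=-\frac12+\omega(\cdot,\psi_s)v_s/\varphi_s$. Then (\ref{explicit})
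gives
\[
\tilde v_s=\pm\frac{\eps\,\psi_{s+1}}{\varphi_s\sqrt{\beta_s}}
=\mp\frac{\beta_sv_s-\eps\ell_sv_{s+1}}{\sqrt{\beta_s}} .
\]
From $\omega(\psi_s,\psi_{s+1})=\varphi_s^2/\eps$ and
$\eps\,\omega(\psi_s,\psi_{s+2})
=\varphi_s^2+\varphi_{s+1}^2-\varphi_s\varphi_{s+1}/(\eps\ell_s)$
we obtain $\tilde p_s=p_s\beta_{s+1}/\beta_s$ and
$\tilde q_s=\eps p_s/\beta_s+(\beta_s-1)/\eps$. This is the map
(\ref{todamap}).

\begin{remark}\label{real}
If the triple $(e,h,f)$ lies in the split real form of $\g$, then $V$ is
defined over $\mathbb R$. The brackets, the $dI_k$, the flows and, for real
$\eps$, the maps are then real. Real polygons are Zariski dense, so Theorem
\ref{liouville} holds for them too.
\end{remark}

\section{Conclusion and Future Work}

The Hamiltonian pair, the integrable flow and the integrable map found in
\cite{MMW} for the centro-affine plane all have counterparts for every
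simple Lie group. The condition $(\ad x)^3=0$ is what makes this possible.
It gives the Jacobi identity, the independence of the integrals, and the
preservation of the Lax matrix under refactorization.

Some questions remain. On $G/U$ we have a Hamiltonian pair and a local
hierarchy, but the $I_k$ depend only on the projected polygon in the
minimal orbit, and we do not claim Liouville integrability there. Lemma
\ref{jacobi} gives a bracket for every flag manifold, but Theorem
\ref{pair} does not apply, since a parabolic subgroup fixes no nonzero
element of $\g$. In particular our results do not contain the projective
pencil of \cite{MW,CM}. Finally, Theorem \ref{triple}(2) rules out only the
bracket (\ref{b2}). It leaves open whether other local Hamiltonian pairs
exist for orbits of greater height.

\end{document}
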